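\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Deriving conductance quantization in Quantum Hall systems and quantum wires from electron tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive quantized conductances from the Schr\"odinger equation of an interacting 1-dimensional system coupled to Fermi reservoirs by electron tunneling. The temperature is zero, the bias is finite and the tunneling amplitudes have arbitrary non-zero size. No dephasing or equilibration is assumed. For every Abelian Hall edge with co-propagating modes we prove that a long chain of tunnel junctions is an ideal contact, so that the two-terminal conductance is $\nu e^2/h$. If only some types of electrons tunnel, $\nu$ is replaced by an explicit fraction. For a Luttinger ring we prove that two junctions establish a current with conductance $2(m_1+m_2)^{-1}e^2/h$, up to a finite size correction. The odd integers $m_1,m_2$ label the operators that tunnel, and the interaction strength drops out. The integer and fractional values which Alekseev, Cheianov and Fr\"ohlich obtained from an equilibrium postulate are special cases.
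\end{abstract}
\maketitle

Clean quantum wires show a conductance close to $e^2/h$ per spin orientation \cite{THS}. Fractional Hall samples attached to ordinary metals show $\nu e^2/h$, and this value is also approached when electrons tunnel into an extended piece of the edge \cite{Chang}.

For the wire, Apel and Rice \cite{AR} had predicted a value that depends on the interaction. Its absence was explained by attaching non-interacting leads \cite{leads}. Alekseev, Cheianov and Fr\"ohlich \cite{ACF} then treated wires and Hall systems together. In their account the two differ in the conserved charges to which the chemical potentials of the reservoirs are conjugate, and the current is found by minimizing the energy (see also \cite{ACF2}). That a reservoir really imposes its chemical potential on these charges is a postulate of their argument. It is the analogue of B\"uttiker's ideal contact \cite{But}.

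Two lines of work bear on this postulate. The first models a contact by many tunnel junctions. Kane and Fisher \cite{KF} use golden rule rates and assume that successive tunneling events are incoherent. The detailed theory of \cite{SGGP} is incoherent as well. Chamon and Fradkin \cite{CF} iterate the exact current of one junction, describing the edge that enters each junction by a voltage alone. Ponomarenko and Averin \cite{PA} retain coherence and solve the strong-coupling limit for Laughlin edges. The difficulty at a general coupling is that each junction hands on to the next a correlated non-equilibrium state, which is not known.

The second line is mathematical. Universality of the conductance has been proved for a quench in the Luttinger model \cite{LLMM} and for the response of weakly interacting lattice fermions \cite{MP,PSS}. These settings contain no contacts. The constructions of steady states with Fermi reservoirs in \cite{FMU,CMP} require a small coupling or a small interaction.

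In this paper we derive the currents predicted by the postulate from the tunneling Hamiltonian, with full coherence and with no small or large coupling. To our knowledge this has not been done before. The argument never computes the steady state. Energy conservation provides a junction at which almost no heat is released. Causality shows that such a junction sees a ground state, and a variational estimate then fixes the current.

We set $\hbar=e=1$, so that $e^2/h=1/2\pi$, and work at zero temperature. As in \cite{CF}, a reservoir consists of independent free Fermi channels, one for each junction. After unfolding, channel $j$ is a chiral fermion $c_j(y)$ of unit velocity. Its Hamiltonian is $H_j+\mu_jN_j$, where $H_j\ge0$ is the excitation energy above the Fermi sea and $N_j$ is the excess charge. If $H_0$ describes the sample, the full Hamiltonian is
\begin{equation}\label{H}
H=H_0+\sum_j(H_j+\mu_jN_j+V_j),\qquad
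V_j=\Psi_j^\dagger C_j+C_j^\dagger\Psi_j,\qquad
C_j=\int dy\,\overline{\lambda_ju(y)}\,c_j(y).
\end{equation}
The operator $\Psi_j=e^{-i\theta_j}$ removes an electron from the sample. As an ultraviolet cutoff, the boson phase $\theta_j$ is averaged around the position $x_j$ of the junction with a real even profile $f$, $\int f=1$. Thus $\Psi_j$ is unitary. It includes Klein factors and anticommutes with the channel fields and with the other $\Psi_i$.

The profiles $f$ and $u$ are smooth and supported in $(-a,a)$. We assume that the Fourier transform of $u$ has no real zeros, so that the junction is not closed at any energy. An example is $e^{y/a}$ times an infinite convolution of box functions. The amplitudes $\lambda_j$ are non-zero complex numbers of any size. In the initial state $\Phi$ all channels are in their Fermi seas, and $\langle\cdot\rangle_T$ denotes the expectation at time $T$.

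Our first sample is an Abelian Hall edge on the line, with $d$ co-propagating modes \cite{Wen}. In the basis of eigenmodes $\mathbf J=(J_1,\dots,J_d)$,
\begin{equation}\label{edge}
[J_\alpha(x),J_\beta(x')]=-\frac{i}{2\pi}\delta_{\alpha\beta}\,\delta'(x-x'),\qquad
H_0=\sum_\alpha\pi v_\alpha\int dx:\!J_\alpha^2\!:\,,\qquad v_\alpha>0 .
\end{equation}
The charge density is $\mathbf q\cdot\mathbf J$, and the filling factor is $\nu=|\mathbf q|^2$. A type of electron is a vector $\mathbf l$ with $\mathbf q\cdot\mathbf l=1$. The scalar products of these vectors are integers, and $|\mathbf l|^2$ is odd. Up to its Klein factor, a junction of type $\mathbf l_j$ has
\[
\theta_j=-\int dx\,f(x-x_j)\,\mathbf l_j\cdot\boldsymbol\varphi(x),\qquad
\boldsymbol\varphi'=2\pi\mathbf J .
\]
The Laughlin edge is the case $d=1$, $l=\nu^{-1/2}$. The edge starts in its ground state.

The junctions are numbered in the direction of propagation, with $x_{j+1}-x_j>2a$. The mean current and the mean heat flow at junction $j$ are
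\begin{equation}\label{rates}
I_j=-\lim_{T\to\infty}\langle N_j\rangle_T/T,\qquad
D_j=\lim_{T\to\infty}\langle H_j\rangle_T/T .
\end{equation}
We shall see that these ratios are bounded and do not depend on the junctions further downstream. Every sequence $T\to\infty$ therefore has a subsequence along which all the limits exist. We fix any such subsequence.

\medskip\noindent{\bf Theorem 1.} {\it Let the $|\lambda_j|$ lie between two positive constants. Let the types $\mathbf l_j$ belong to a finite set $S$, and suppose that for some $M$ every type in $S$ occurs among any $M$ consecutive junctions. Let $\mu_j=\mu$ for $j>j_0$, the first $j_0$ chemical potentials being arbitrary. Then the current carried by the edge after $n$ junctions satisfies
\begin{equation}\label{T1}
\lim_{n\to\infty}\sum_{j\le n}I_j=\nu_S\,\frac{\mu}{2\pi},\qquad \nu_S=|\Pi\mathbf q|^2,
\end{equation}
where $\Pi$ is the orthogonal projection onto the span of $S$. If $S$ spans $\mathbb R^d$, then $\nu_S=\nu$.}

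\medskip
The outgoing current thus forgets what happened upstream. In particular, let the edge pass a source made of $n_1$ junctions at $\mu_1$ and then a drain made of $n_2$ junctions at $\mu_2$. Applying (\ref{T1}) to each of them, we find for the current absorbed by the drain
\begin{equation}\label{two}
\lim_{n_1\to\infty}\lim_{n_2\to\infty}I=\nu_S\,\frac{e^2}{h}\,V,\qquad eV=\mu_1-\mu_2,
\end{equation}
at every bias. This covers the Laughlin states and the Jain states $\nu=d/(2pd+1)$. At $\nu=2/5$, for instance, the scalar products of the two basic types are $3,3$ and $2$. The conductance is $2/5$ if both types tunnel and $1/3$ if only one does.

Our second sample is the Luttinger model of \cite{ACF}, with any coupling $g>-1$, on a ring of length $L>4a$. In terms of the electron numbers $N_\pm$, put $N=N_++N_-$ and ${\cal J}=N_+-N_-$. Then \cite{Hal}
\begin{equation}\label{ring}
H_0=H_{\rm osc}+\frac{\pi v_F}{2L}\left[(1+g)N^2+{\cal J}^2\right],\qquad I=\frac{v_F}{L}\,{\cal J},
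\end{equation}
where $H_{\rm osc}$ describes plasmons of velocity $v=v_F\sqrt{1+g}$ and $I$ is the current averaged over the ring. For every odd $m$ there is a local electron operator $\Psi^{(m)}$ which lowers $(N,{\cal J})$ by $(1,m)$. The bare electrons of a wire are $\Psi^{(\pm1)}$. When $\sqrt{1+g}=m$, the operators $\Psi^{(\pm m)}$ are the electrons on the two edges of a Laughlin cylinder.

\medskip\noindent{\bf Theorem 2.} {\it Let $m_1,m_2$ be positive odd integers. Couple $\Psi^{(m_1)}$ at $x=0$ to a channel at $\mu_1$, and $\Psi^{(-m_2)}$ at $x=L/2$ to a channel at $\mu_2$. For all $\lambda_1,\lambda_2\ne0$ and every initial state of the ring with finite energy,}
\begin{equation}\label{T2}
\limsup_{T\to\infty}\left|\frac1T\int_0^T\langle I\rangle_t\,dt-\frac{2}{m_1+m_2}\,\frac{\mu_1-\mu_2}{2\pi}\right|
\le\frac{2+2g+m_1^2+m_2^2}{m_1+m_2}\,\frac{v_F}{L}.
\end{equation}

\medskip
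The error is of the order of the spacing between eigenvalues of $I$. The two results of \cite{ACF} correspond to $m_1=m_2=1$ and to $m_1=m_2=\sqrt{1+g}$. For $m_1\neq m_2$ the coefficient has the form found for adiabatic junctions between different Hall fluids \cite{CH}.

Both theorems rest on one property of a junction that releases no heat. Consider a sequence of systems (\ref{H}), labelled by $k$, and times $T_k\to\infty$. In each system we mark one junction, or in each system two, and suppose that their amplitudes converge to non-zero limits. We subtract from $H$ a conserved combination of charges, chosen so that the terms $\mu_jN_j$ of the marked channels disappear. Call the result $\tilde H$. Let $V$ now stand for the sum of the marked $V_j$, and let $\tau_t$ and $\tau'_t$ be the Heisenberg evolutions generated by $\tilde H$ and $\tilde H-V$. For marked $j$ put
\begin{equation}
\theta_j(t)=\tau'_t(\theta_j),\quad \Psi_j(t)=\tau_t'(\Psi_j),\quad X_j(t)=\dot\theta_j(t),\quad
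\omega_k(B)=\frac1{T_k}\int_0^{T_k}(\Phi,\tau_s(B)\Phi)\,ds .
\end{equation}
Physically, $X_j$ is the electrochemical potential seen by the junction, measured from $\mu_j$. Time averages are used to define steady states as in \cite{Rue}. We assume, for the marked junctions:

(A) $[\theta_i(t),\theta_j(t')]=i\Delta_{ij}(t'-t)$, with smooth numerical functions $\Delta_{ij}$ independent of $k$.

(B) $\omega_k(X_j(t)^2)$ is bounded, uniformly in $k$ and for $t$ in bounded intervals.

(C) $\langle H_j\rangle_{T_k}/T_k\to0$.

\noindent The phases enter only through the $X_j$ and through exponentials of integer combinations, and (A) is shorthand for the corresponding Weyl relations. Klein factors and angular zero modes can therefore be counted as part of $\theta_j$.

\medskip\noindent{\bf Proposition.} {\it Assume (A)--(C). For a marked $j$, let $\omega_k(X_j(t))$ converge to a smooth function $\xi(t)$ on an open interval. Let $\chi$ equal $2/R$, or $-2/R$, on a closed subinterval of length $R$ and vanish elsewhere. If $\int\chi\Delta_{ij}\in2\pi\mathbb Z$ for every marked $i$, then}
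\begin{equation}\label{ineq}
\int dt\,\chi(t)\xi(t)+\frac12\iint dt\,dt'\,\chi(t)\chi(t')\,\Delta'_{jj}(t-t')\ \ge\ 0 .
\end{equation}

\medskip
The left side is the energy needed to add or remove two electrons smoothly. The use of such a trial operator goes back to Lieb, Schultz and Mattis \cite{LSM}. What has to be shown is that the steady state obeys the variational principle at all. We do this in four steps.

{\it Step 1: the limit state.} The equation of motion of a marked channel is solved by
\begin{equation}\label{io}
\tau_t(c_j(y))=c_j^{\rm in}(t-y)-i\lambda_j\int_{-\infty}^ydy'\,u(y')\,\tau_{t-y+y'}(\Psi_j).
\end{equation}
For $y>a$ the right side depends only on $t-y$ and defines $c_j^{\rm out}(t-y)$. The in-fields and the out-fields each obey canonical anticommutation relations. Moreover, if $s>s'+2a$, then $c_i^{\rm in}(s)$ anticommutes with $c_j^{\rm out}(s')$ and with its adjoint. Indeed, at a suitable common time they are channel fields at different points.

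Let $b$ denote any marked in-field or out-field, or its adjoint. Put $b(\eta)=\int\eta(s)b(s)ds$ and $\hat\eta(\epsilon)=\int\eta(s)e^{-i\epsilon s}ds$. Then $\|b(\eta)\|\le\|\eta\|_2$ and $\tau_t(b(\eta))=b(\eta(\cdot-t))$. Hence $b(\eta)$ lowers the energy by amounts in the support of $\hat\eta$.

Let $\cal D$ be the $*$-algebra of bounded sequences of operators $B=(B_k)$ whose commutators with the $X_j(t)$ are bounded, uniformly in $k$ and for $t$ in bounded intervals. It contains the marked $\Psi_j$ and the smeared fields of the marked channels, and it is invariant under $\tau'$. It is also invariant under $\tau$, because
\begin{equation}\label{Gamma}
\tau_t(B)=\Gamma_t\,\tau_t'(B)\,\Gamma_t^\dagger,\qquad
\dot\Gamma_t=i\Gamma_t\tau'_t(V)=i\tau_t(V)\Gamma_t,\qquad\Gamma_0=1,
\end{equation}
and the Dyson series in $\tau'_s(V)$ shows that $\Gamma_t\in\cal D$.

Let $\omega(B)$ be the limit of $\omega_k(B_k)$ along a free ultrafilter. This is a $\tau$-invariant state on the norm closure of $\cal D$. We work in its GNS representation, with cyclic vector $\Omega$. Let $\cal P$ be the algebra of polynomials in the $b(\eta)$ with $\eta\in C_c^\infty$, and let ${\cal H}_1$ be the closure of ${\cal P}\Omega$. Since $\tau$ is norm continuous on $\cal P$, it is implemented on ${\cal H}_1$ by a group $e^{it\cal L}$ with ${\cal L}\Omega=0$.

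We claim that
\begin{equation}\label{dark}
b(\eta)\Omega=0\quad\text{if $\hat\eta$ is supported in }\epsilon>0 .
\end{equation}
By continuity we may take $\hat\eta\in C_c^\infty(0,\infty)$. For $s>a$, $c_j^{\rm in}(s)$ is the initial field $c_j(-s)$. Hence for in-fields $\tau_t(b(\eta))\Phi\to0$ as $t\to\infty$, uniformly in $k$, and (\ref{dark}) follows.

For out-fields we use $c_j^{\rm out}(s)=\tau_T(c_j(T-s))$ for $s<T-a$. Thus $\tau_t(b(\eta))$ differs from $\tau_T(b_t)$ by an operator whose norm tends to zero as $T-t\to\infty$. Here $b_t=\int\eta(T-t-y)c_j(y)dy$, with $c_j^\dagger$ in place of $c_j$ if $b$ is an adjoint field. By Plancherel's theorem, $\int b_t^\dagger b_t\,dt$ counts the electrons, or the holes, of energy $\epsilon$ with weight $|\hat\eta(\epsilon)|^2$. It is therefore at most a constant times $H_j$. So $\omega_k(b(\eta)^\dagger b(\eta))\le{\rm const}\cdot\langle H_j\rangle_{T_k}/T_k+o(1)$, and (C) gives (\ref{dark}).

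{\it Step 2: ${\cal L}\ge0$ on ${\cal H}_1$.} We combine locality with analyticity, in the spirit of the Reeh--Schlieder theorem \cite{RS}. We show by induction on the degree that $P\Omega$ lies in the subspace ${\cal L}\ge0$ for every monomial $P\in\cal P$. This holds for $P=1$. Suppose that it holds for $P$. Fix $\delta>0$ and a vector $\zeta$ in the spectral subspace ${\cal L}\le-\delta$. The functionals
\begin{equation}
(\zeta,b(\eta)P\Omega)=\int F(\epsilon)\hat\eta(\epsilon)\,d\epsilon,\qquad
(\zeta,[b(\eta),P\}\Omega)=\int G(\epsilon)\hat\eta(\epsilon)\,d\epsilon
\end{equation}
are bounded on $L^2$, so $F,G\in L^2$. Here $[\cdot,\cdot\}$ is the graded commutator.

We have $F=0$ for $\epsilon<\delta$, because $b(\eta)$ has to lower the energy by at least $\delta$ to reach $\zeta$. By (\ref{dark}), $F=G$ for $\epsilon>0$. Hence $G=0$ on $(0,\delta)$.

On the other hand, $[b(s),P\}$ vanishes for all large $s$ if $b$ is an in-field, and for all large $-s$ if $b$ is an out-field. So $G$ is the Fourier transform of an $L^2$ function supported on a half-line. By the uniqueness theorem for the Hardy class \cite{Rudin}, such a transform cannot vanish on an interval unless it is zero. Thus $G=0$, and then $F=0$ for $\epsilon>0$ as well. We have shown that $b(\eta)P\Omega$ is orthogonal to $\zeta$ for every $\eta$. Since $\delta$ is arbitrary, the induction is complete.

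{\it Step 3: the $\Psi_j(t)$ belong to the strong closure $\cal M$ of $\cal P$.} Write $\|B\|_k^2=\omega_k(B^\dagger B)$. By (B), for $B\in\cal D$ the quantity
\[
\|X_j(t)B\|_k\le\|B\|\,\|X_j(t)\|_k+\|[X_j(t),B]\|
\]
is bounded. By (A), $\dot\Psi_j(t)=-i\Psi_j(t)(X_j(t)+{\rm const})$. Therefore
\begin{equation}\label{Lip}
\|(\Psi_j(t+s)-\Psi_j(t))B\|_k\le{\rm const}\cdot|s| ,
\end{equation}
uniformly in $k$ and for bounded times, and likewise for $\Psi_j^\dagger$. The operators $\Gamma_t$ and $\tau'_t(C_j)$ are Lipschitz in norm, and their commutator bounds are locally uniform in $t$. So (\ref{Lip}) extends to $\tau_t(\Psi_j)$, to $\tau_t(V)$, and by telescoping to products of all these operators. Consequently, integrals of such products over bounded ranges of times are strong limits of their Riemann sums in the limit representation.

By (\ref{io}), $c_j^{\rm out}(\eta)-c_j^{\rm in}(\eta)=-i\lambda_j\int(\eta*u)(t)\,\tau_t(\Psi_j)\,dt$. Since $\hat u$ has no real zeros, the functions $\eta*u$ are dense in $L^1$ by Wiener's Tauberian theorem \cite{Rudin}. Hence $\int w(t)\tau_t(\Psi_j)dt\in\cal M$ for all $w\in L^1$. Letting $w$ tend to a delta function gives $\Psi_j\in\cal M$.

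The algebra $\cal M$ is $\tau$-invariant, so (\ref{io}) now gives $C_j\in\cal M$ and thus $\tau_s(V)\in\cal M$. By (\ref{Gamma}), $\Gamma_t$ is also a norm convergent Dyson series in the $\tau_s(V)$. Therefore $\Gamma_t\in\cal M$ and $\Psi_j(t)=\Gamma_t^\dagger\tau_t(\Psi_j)\Gamma_t\in\cal M$.

{\it Step 4: the trial state.} Take times $t_r$ in the support of $\chi$ and integers $w_r$ with $\sum_rw_r=\int\chi=\pm2$. Put $W=\exp\big(i\sum_rw_r\theta_j(t_r)\big)$. Up to a phase this is a product of powers of the $\Psi_j(t_r)$, so $W\Omega\in{\cal H}_1$. By Step 3, $\|(e^{is\cal L}-1)W\Omega\|=O(s)$, so $W\Omega$ is in the domain of $\cal L$. By Step 2,
\begin{equation}\label{pos}
-i\frac{d}{ds}\,\omega(W^\dagger\tau_s(W))\Big|_{s=0}=(W\Omega,{\cal L}W\Omega)\ge0 .
\end{equation}
The Weyl relations give
\begin{equation}
W^\dagger\tau'_s(W)=\exp\Big(i\sum_rw_r\int_{t_r}^{t_r+s}X_j(t)\,dt+\frac i2\sum_{r,r'}w_rw_{r'}\Delta_{jj}(t_{r'}-t_r+s)\Big).
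\end{equation}
The double sum vanishes at $s=0$, since $\Delta_{jj}$ is odd. By (B), the exponential may be expanded to first order in $\omega_k$, with an error $O(s^2)$ uniform in $k$.

It remains to compare $\tau'$ with $\tau$. The operator $W$ is even and commutes with the marked channel fields. Also $W^\dagger\Psi_iW=e^{i\alpha_i}\Psi_i$, with $\alpha_i=\sum_rw_r\Delta_{ij}(t_r)$. Duhamel's formula then gives
\[
\|\tau_s(W)-\tau'_s(W)\|\le2|s|\sum_i\|C_i\|\,|e^{i\alpha_i}-1|+O(s^2).
\]
So (\ref{pos}) implies
\begin{equation}\label{discrete}
\sum_rw_r\xi(t_r)+\frac12\sum_{r,r'}w_rw_{r'}\Delta'_{jj}(t_{r'}-t_r)+2\sum_i\lim_k\|C_i\|\,|e^{i\alpha_i}-1|\ge0 .
\end{equation}

Finally, let $\sum_rw_r\delta(t-t_r)$ be the derivative of an integer-valued step function which equals $\int_{-\infty}^t\chi$ outside the support of $\chi$. By switching rapidly between neighbouring integers we can make these step functions converge weakly to $\int_{-\infty}^t\chi$ while staying bounded. After integration by parts, the sums in (\ref{discrete}) tend to the integrals in (\ref{ineq}), and $\alpha_i\to\int\chi\Delta_{ij}\in2\pi\mathbb Z$. This proves the Proposition.

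\medskip
We now apply it to the Hall edge and prove Theorem 1. Consider the system with $n>j_0$ junctions. Below, $c$ denotes constants independent of $n$ and $T$, and $O(1)$ denotes terms bounded in $T$ at fixed $n$.

The operators $i[V_j,N_j]$ and $i[V_j,H_j]$ are bounded, so the ratios in (\ref{rates}) are bounded. Under free evolution to positive times, an operator at $x_j$ becomes an operator further upstream. The Dyson series for these two rates, computed with the first $j$ junctions, therefore commute with all later $V_i$. It follows that $I_j$ and $D_j$ do not depend on $n\ge j$.

Each tunneling event at junction $j$ changes the mode charges $\mathbf N=\int\mathbf J\,dx$ by $\pm\mathbf l_j$, and
\begin{equation}\label{cont}
(\partial_t+v_\alpha\partial_x)J_\alpha=-\sum_jl_{j\alpha}\,f(x-x_j)\,\dot N_j .
\end{equation}
Hence the time-averaged mode currents $v_\alpha J_\alpha$ downstream of junction $n$ are the components of $\mathbf Y_n=\sum_{j\le n}\mathbf l_jI_j$.

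In terms of $J_\alpha(\kappa)=\int e^{-i\kappa x}J_\alpha(x)dx$, the edge Hamiltonian is
\begin{equation}\label{sug}
H_0=\sum_\alpha v_\alpha\int_0^\infty d\kappa\,J_\alpha(\kappa)^\dagger J_\alpha(\kappa).
\end{equation}
This implies $\langle H_0\rangle_T\ge\sum_\alpha\pi v_\alpha\int\langle J_\alpha\rangle_T^2\,dx$. By (\ref{cont}), $\langle J_\alpha\rangle_T$ vanishes outside an interval of length $v_\alpha T+O(1)$. The Schwarz inequality gives
\begin{equation}\label{CS}
\pi|\langle\mathbf N\rangle_T|^2\le(T+O(1))\langle H_0\rangle_T .
\end{equation}
After bosonization the same inequality applies to each channel, and it yields $\pi I_j^2\le D_j$.

Take $\tilde H=H-\mu(\mathbf q\cdot\mathbf N+\sum_jN_j)$. Its conservation reads
\[
\langle H_0\rangle_T+\sum_{j\le n}\langle H_j\rangle_T
=\mu\,\mathbf q\cdot\langle\mathbf N\rangle_T-\sum_{j\le j_0}(\mu_j-\mu)\langle N_j\rangle_T+O(1).
\]
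The sum on the right is at most $cT$ in modulus. By (\ref{CS}), the first term on the right is at most $\frac12\langle H_0\rangle_T+\nu\mu^2T/2\pi+O(1)$. Therefore
\begin{equation}\label{budget}
\frac12\langle H_0\rangle_T+\sum_{j\le n}\langle H_j\rangle_T\le cT+O(1).
\end{equation}
We conclude that $\sum_jD_j\le c$, so $D_n\to0$ and $I_n\to0$. By (\ref{CS}), the vectors $\mathbf Y_n$ are bounded.

Next we show that
\begin{equation}\label{pin}
2\pi\,\mathbf l_n\cdot\mathbf Y_n\to\mu .
\end{equation}
If not, there are $n_k\to\infty$ along which $\mathbf l_n=\mathbf l$ is fixed, $\lambda_n$ converges, and $2\pi\,\mathbf l\cdot\mathbf Y_n-\mu\to\xi\ne0$. Let the $k$-th system have $n_k$ junctions, and mark the last one. We drop its index. The times $T_k$ are taken from the fixed subsequence, as large as needed below.

For $t\le0$ the operator $\Psi(t)$ moves downstream, away from the other junctions. It therefore evolves freely, and
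\begin{equation}\label{X}
X(t)=2\pi\sum_\alpha l_\alpha v_\alpha\int dx\,f(x-x_n+v_\alpha t)J_\alpha(x)-\mu,\qquad t\le0 .
\end{equation}
Any finite set of times can be shifted to $t\le0$ by applying $\tau'$. So (A) holds at all times, with the free commutator
\begin{equation}
\Delta(t)=\pi\sum_\alpha l_\alpha^2\iint dx\,dx'\,f(x)f(x'+v_\alpha t)\,{\rm sgn}(x-x').
\end{equation}
It equals $\pi|\mathbf l|^2\,{\rm sgn}\,t$ for $|t|>t_0=2a/\min_\alpha v_\alpha$. In particular $\Delta'$ is integrable.

To check (B), note that $\|[V,X(t)]\|\le c|\Delta'(t)|$. By Duhamel's formula, $\|\tau_s(X(t))-X(t+s)\|\le c$ for all $s$ and $t$. Put $\Phi_s=e^{-is\tilde H}\Phi$. For $|t|\le t_1$, $0\le s\le T$ and $T'=T+t_1$ we get
\[
\|X(t)\Phi_s\|\le\|X(t+s-T')\Phi_{T'}\|+c .
\]
The operator on the right is of the form (\ref{X}). Its square is bounded by $c(A^\dagger A+1)$, where $A$ is its annihilation part. By Plancherel's theorem and (\ref{sug}), the integral of $A^\dagger A$ over $s$ is at most $cH_0$. Hence
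\[
\int_0^T\|X(t)\Phi_s\|^2ds\le c\,(T+\langle H_0\rangle_{T'}),
\]
and (\ref{budget}) gives (B) if the $T_k$ are large enough.

Condition (C) follows from $D_n\to0$. For $t<-t_0$ the operator (\ref{X}) measures the mode currents beyond the last junction. By (\ref{cont}) we thus have $\omega_k(X(t))\to\xi$ on this half-line, again for large enough $T_k$.

Choose $\chi=\pm2/R$ on an interval of length $R$ in $t<-t_0$. Then $\int\chi\Delta=\mp2\pi|\mathbf l|^2\in2\pi\mathbb Z$, and (\ref{ineq}) gives
\[
\pm2\xi+\frac2R\,\|\Delta'\|_1\ge0 .
\]
Letting $R\to\infty$ we obtain $\xi=0$, a contradiction. This proves (\ref{pin}).

Now $\mathbf Y_n-\mathbf Y_{n-1}=\mathbf l_nI_n\to0$, and every type recurs within $M$ steps. So (\ref{pin}) implies $2\pi\,\mathbf l\cdot\mathbf Y_n\to\mu=\mu\,\mathbf l\cdot\mathbf q$ for each $\mathbf l\in S$. Since $\mathbf Y_n$ lies in the span of $S$, it follows that $2\pi\mathbf Y_n\to\mu\Pi\mathbf q$. The electric current is $\mathbf q\cdot\mathbf Y_n$, and Theorem 1 is proved.

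\medskip
It remains to treat the wire and prove Theorem 2. Define
\begin{equation}
Q_1=\frac{m_2N+{\cal J}}{m_1+m_2},\qquad Q_2=\frac{m_1N-{\cal J}}{m_1+m_2}.
\end{equation}
The operator $\Psi_j$ lowers $Q_j$ by one and commutes with the other charge. Hence both $Q_j+N_j$ are conserved. For $m_1=m_2=1$ the $Q_j$ are the charges $N_\pm$ of \cite{ACF}, and on a Laughlin cylinder they are the charges of the two edges. We take
\begin{equation}
\tilde H=H_0-\mu_1Q_1-\mu_2Q_2+\sum_{j=1,2}(H_j+V_j),
\end{equation}
which gives the same evolution of $I$ as $H$ does.

Let $T_k\to\infty$ be any sequence, keep the system fixed, and mark both junctions. We have $H_0-\mu_1Q_1-\mu_2Q_2\ge\frac12H_0-{\rm const}$. Conservation of $\tilde H$ therefore bounds $\langle H_0\rangle_t$ and $\langle H_j\rangle_t$ for all times. This gives (C). It also gives (B), because the $X_j(t)$ are linear in the charges and in the plasmon operators, with rapidly decreasing coefficients. Passing to a subsequence, we may assume that the averages $\omega_k$ of $N$, of $\cal J$ and of each plasmon amplitude converge.

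The zero-mode part of $\Psi^{(m)}(x)$ is a ladder operator for the charges times $\exp(i\pi x(mN+{\cal J})/L)$ \cite{Hal}. Since $mN+\cal J$ is even, this factor is a sign at $x=0$ and $x=L/2$. Thus $\Psi_j=e^{-i\theta_j^0}e^{-i\vartheta_j}$, where $\vartheta_j$ is linear in the plasmon operators and the two ladder operators $e^{-i\theta_j^0}$ commute or anticommute. From (\ref{ring}),
\begin{equation}
\theta_j(t)=\theta_j^0+tZ_j+\vartheta_j(t),\qquad
Z_1=\frac{\pi v_F}{L}(1+g)N+\pi m_1I-\mu_1,\qquad
Z_2=\frac{\pi v_F}{L}(1+g)N-\pi m_2I-\mu_2 .
\end{equation}
The function $\vartheta_j(t)$ has period $R=L/v$ and zero mean. So (A) holds, and $\Delta_{ij}(t)$ is the sum of an integer multiple of $\pi$, a term $\kappa_{ij}t$, and a smooth periodic function of zero mean. The diagonal slopes are
\[
\kappa_{jj}=\frac{\pi v_F}{L}(1+g+m_j^2).
\]
Likewise $\omega_k(X_j(t))$ converges to $z_j=\lim\omega_k(Z_j)$ plus a smooth periodic function of zero mean.

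Choose $\chi=\pm2/R$ on $[-R/2,R/2]$. All periodic terms drop out of the integrals, and $\int\chi\Delta_{ij}\in2\pi\mathbb Z$. The Proposition gives $\pm2z_j+2\kappa_{jj}\ge0$, that is, $|z_j|\le\kappa_{jj}$. Subtracting the two relations,
\begin{equation}
\Big|\pi(m_1+m_2)\lim_k\omega_k(I)-(\mu_1-\mu_2)\Big|\le\kappa_{11}+\kappa_{22}.
\end{equation}
The sequence $T_k$ was arbitrary, so this is (\ref{T2}).

\medskip
In conclusion, electron tunneling alone produces the quantized currents, however weak or strong the junctions are. The conductance is fixed by the operators that tunnel. In the ring it is independent of $g$ for fractional as well as integer values, in line with what incoherent models of contacts find \cite{SGGP}. On a chiral edge the same mechanism yields the dissipative two-terminal conductance (\ref{two}).

The results have limits. They hold for time averages at zero temperature and give no rate of convergence. In (\ref{two}) the edge is open upstream of the source, so a signal that has passed the drain does not return. In Theorem 2 the current circulates in the ring, as in the ground states considered in \cite{ACF}. We have not proved the analogue of (\ref{two}) when modes of opposite chirality interact underneath the contacts.

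\end{document}
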